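\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H_m}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\mathrm{var}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of a deviation inequality\\ for U-processes of growing order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a Bousquet-type inequality for U-processes of
order $m$ indexed by Euclidean classes, a result put forward by Minsker and
Yao. The argument treats all higher-order terms of Hoeffding's decomposition
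at once, and its only external ingredients are the inequalities of Bonami
and Bousquet. The constants are explicit, there are no logarithmic factors,
and the order is not restricted.

The inequality as originally printed is false: for a class with exponent $V$
and a sample of size $N$, its last term $V\log^{3/2}(m)/N$ must be replaced
by $Vm/N$. We prove the corrected inequality, show that this term is optimal,
and recover the printed inequality for the parameter values at which it is
valid.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The supremum of a bounded empirical process exceeds its mean by little more
than a Gaussian supremum would, and the inequality of \citet{bousquet} makes
this precise with sharp constants. It is natural to ask for a similar
statement about averages over subsamples, which arise in the study of random
forests and of robust estimators. In these problems the size of the subsample
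grows with the size of the sample, so the dependence on it has to be tracked.

Let $X_1,\ldots,X_N$ be independent random variables with a common law $P$ on
a measurable space $S$. Fix $1\le m\le N$ and write $\mathcal I^N_m$ for the
family of $m$-element subsets of $[N]=\{1,\ldots,N\}$. To a bounded,
measurable, symmetric kernel $h:S^m\to\mathbb R$ we associate the U-statistic
\[
U_{N,m}(h)=\binom Nm^{-1}\sum_{J\in\mathcal I^N_m}h(X_j,\ j\in J),
\]
whose mean is $\E h:=\E h(X_1,\ldots,X_m)$. Letting $h$ range over a class
$\cH$ produces a U-process of order $m$. We are interested in upper bounds for
$\sup_{h\in\cH}|U_{N,m}(h)-\E h|$ whose leading terms are those of the
linearized process.

For fixed $m$, inequalities with the right variance go back to
\citet{arcones}. Growing orders were considered by \citet{heilig},
\citet{maurer}, \citet{song} and \citet{minsker}. The two works closest to
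ours are the following. \citet{rs} showed that $d$ U-statistics with
sub-exponential kernels are, with high probability, uniformly within
$O(m\log^2(dN)/N)$ of their linear parts when $m\log(dN)\le cN$. They also
showed that this rate is optimal up to a logarithm. \citet{my} treated
Euclidean classes in the range $m\lesssim\sqrt N$ and obtained the sharp
leading constants. Both papers estimate the terms of Hoeffding's decomposition
one at a time. In \citep{my} this requires generic chaining for Rademacher
chaos of every order, moment bounds for the random diameters of the projected
classes, entropy estimates for these classes, and a summation over the orders.
None of these steps is needed below.

\subsection{Overview of the results}
\label{sec:overview}

Put $h^{(1)}(x)=\E h(x,X_2,\ldots,X_m)-\E h$ and define the remainder $R(h)$ by
\begin{equation}
\label{eq:hajek}
U_{N,m}(h)-\E h=\frac mN\sum_{i=1}^N h^{(1)}(X_i)+R(h).
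\end{equation}
The first term on the right is the H\'ajek projection. We set
\[
Z=\sup_{h\in\cH}\Big|\frac mN\sum_{i=1}^N h^{(1)}(X_i)\Big|,
\qquad
\sigma^2=\sup_{h\in\cH}\var\big(h^{(1)}(X_1)\big).
\]
The main result of \citet[Theorem 2]{my} concerns a Euclidean class with
exponent $V$ whose elements are bounded by $1$. It asserts that, for some
absolute constants $c,C>0$, if $\max(V,t)m^2/N\le c$ and $0<\eps\le1$, then
\begin{equation}
\label{eq:MY}
\sup_{h\in\cH}|U_{N,m}(h)-\E h|
\le(1+\eps)\E Z+\sqrt{2tm\sigma^2}\sqrt{\frac mN}+C\rho
\end{equation}
with probability at least $1-2e^{-t}$, where
\[
\rho=\Big(\frac1\eps+\sqrt{\frac{Vm^2\log m}{N}}\Big)\frac{tm}{N}
+\frac VN\log^{3/2}m .
\]
Theorem~\ref{thm:deviation} below gives \eqref{eq:MY} with
\[
\Big(\frac t\eps+V\Big)\frac mN\quad\text{in place of }\rho,
\]
and with no condition on $N,m,V,t$. The term $Vm/N$ is larger than the last
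term of $\rho$ for large $m$, and this cannot be avoided:
Proposition~\ref{prop:lower} shows that \eqref{eq:MY} fails when $V$ and $m$
are both large. If $C$ may depend on $V$, then \eqref{eq:MY} follows from our
theorem word for word. Section~\ref{sec:sharp} contains the full comparison.

The proof rests on one identity. Take an independent copy of the sample, and
let a sign vector $s\in\{-1,1\}^N$ select one of the two observations at each
index. The U-statistic becomes a function of $s$, and $R(h)$ is a conditional
expectation of a Fourier multiplier applied to this function. The multiplier
vanishes on levels $0$ and $1$, while averaging over subsamples damps level $k$
by the factor $(m/N)^{k/2}$. One application of Bonami's inequality then gives
a $p$-th moment bound of order $pm/N$. Since covering numbers are polynomial,
chaining with this single value of $p$ is enough.

Each of the tools has a history. Hoeffding's decomposition was expressed
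through differences with an independent copy by \citet{lrp}. Passing from a
product space to the discrete cube is an idea of \citet{bourgain}; see
\citet[Chapter 10]{odonnell}. Random signs and moment bounds for Rademacher
chaos were applied to degenerate U-processes by \citet{sherman}, and later in
\citep{song,minsker,rs,my}. Chaining in a fixed $L_p$ norm is classical
\citep{pisier}, and it also appears in \citep{sherman}. The final step, which
applies Bousquet's inequality to $Z$, is the same as in \citep{my}. Our
contribution is to randomize the whole remainder without decomposing it, so
that only the covering numbers of the original class enter.

The results are stated in Section~\ref{sec:main}, and their sharpness is
discussed in Section~\ref{sec:sharp}. Appendix~\ref{app:background} records
the two inequalities that we quote, and Appendix~\ref{app:proofs} contains the
proofs.

\subsection{Notation}

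We write $a\vee b=\max(a,b)$ and $\|Y\|_p=(\E|Y|^p)^{1/p}$. The covering number
$\mathcal N(\cH,L_2(Q),\delta)$ is the least number of closed $L_2(Q)$-balls of
radius $\delta$, centered in $\cH$, that cover $\cH$.

The symbol $\E_s$ denotes the average over $s\in\{-1,1\}^N$, and $\E_J$ the
average over $J\in\mathcal I^N_m$. For a function $F$ on $\{-1,1\}^N$ and
$I\subseteq[N]$, we put
\[
\|F\|_{p,s}=(\E_s|F(s)|^p)^{1/p},\qquad
\chi_I(s)=\prod_{i\in I}s_i,\qquad
\wh F(I)=\E_s F(s)\chi_I(s).
\]
Thus $F=\sum_I\wh F(I)\chi_I$ and $\E_sF^2=\sum_I\wh F(I)^2$. The vector $s$
with its $i$-th sign reversed is denoted by $s^{(i)}$.

\section{Bounds for the moments and the tails}
\label{sec:main}

Throughout, $\cH$ is a class of measurable symmetric kernels with $|h|\le1$.
We make the usual measurability assumption that the suprema over $\cH$ can be
taken over a fixed countable subclass. The class is \emph{Euclidean} with
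exponent $V\ge1$ and constant $A\ge1$ if
\begin{equation}
\label{eq:euclid}
\mathcal N(\cH,L_2(Q),\delta)\le(A/\delta)^V,\qquad 0<\delta\le1,
\end{equation}
for every finitely supported probability measure $Q$ on $S^m$. The definition
in \citep{my} has a further constant factor on the right, which can be absorbed
into $A$. We set
\[
v=V\log_2(4A)\ge2 .
\]
For a VC-subgraph class, $v$ is at most an absolute multiple of the VC index
\citep[Theorem 2.6.7]{vdvw}. Every finite class satisfies \eqref{eq:euclid}
with $V=1$ and some $A$, so constants such as $C$ in \eqref{eq:MY} are always
understood for a fixed value of $A$.

\begin{theorem}
\label{thm:moment}
If $\cH$ satisfies \eqref{eq:euclid} and $v\le p\le N/(2m)$, then
\[
\Big\|\sup_{h\in\cH}|R(h)|\Big\|_p\le\frac{16\,pm}{N}.
\]
\end{theorem}

Together with Bousquet's inequality, this gives the main result.

\begin{theorem}
\label{thm:deviation}
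Let $\cH$ satisfy \eqref{eq:euclid}. For all $1\le m\le N$, $t>0$ and $\eps>0$,
\begin{multline*}
\sup_{h\in\cH}|U_{N,m}(h)-\E h|
\le(1+\eps)\E Z+\sqrt{2tm\sigma^2}\sqrt{\frac mN}\\
+\Big(\frac{2t}{\eps}+45(v\vee t)\Big)\frac mN
\end{multline*}
with probability at least $1-2e^{-t}$.
\end{theorem}

\begin{remark}
Let $\eps\le1$. The last term is at most $\eps$ times the second one whenever
$47^2(v\vee t)^2\le2\eps^4tN\sigma^2$. Suppose that $v$ and $\eps$ are fixed
and $m\sigma^2$ is bounded away from zero. Then the deviations are sub-Gaussian,
with the sharp constant up to the factor $1+\eps$, for $1\le t\le c'N/m$, where
$c'>0$ does not depend on $m$ or $N$. The range considered in \citep{my} is
$t\le cN/m^2$.
\end{remark}

\begin{remark}
A class of $d$ kernels satisfies \eqref{eq:euclid} with $V=1$ and $A=d$. For
bounded kernels, Theorem~\ref{thm:moment} therefore improves the linearization
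rate of \citet{rs} to $m\log(4d)/N$. Their result also covers unbounded
kernels, which we do not consider.
\end{remark}

\section{Sharpness and comparison with the original statement}
\label{sec:sharp}

The next result shows that the term $Vm/N$ has the right order.

\begin{proposition}
\label{prop:lower}
Let $m\ge2$, $V\ge1000$ and $N\ge Vm$. There are a law $P$ and a finite class
$\cH$ of indicator kernels, satisfying \eqref{eq:euclid} with $A=e$, such that
$\E Z=\sigma=0$ and
\begin{equation}
\label{eq:lower}
\PP\Big(\sup_{h\in\cH}|U_{N,m}(h)-\E h|>\frac{Vm}{44N}\Big)>0.99 .
\end{equation}
One can also have \eqref{eq:lower} with all kernels non-degenerate, that is,
$\var(h^{(1)}(X_1))>0$, and with $\E Z$ and $\sigma$ arbitrarily small.
\end{proposition}

Several comments follow. In all of them $0<\eps\le1$, so that the last term in
Theorem~\ref{thm:deviation} is at most $47\rho+45vm/N$.

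\begin{enumerate}
\item[(i)] \emph{Inequality \eqref{eq:MY} is false with absolute constants.}
Take $t=\eps=1$, $V=m$ and $N=m^4$, and let $m\to\infty$. Then
$\max(V,t)m^2/N\to0$ and $\rho=O(m\log^{3/2}(m)/N)$, whereas the supremum in
\eqref{eq:lower} exceeds $m^2/(44N)$.

The discrepancy can be traced to the proof of Theorem~1 in \citep{my}. The
chaos of order $j$ considered there carries a factor $\binom mj^{1/2}$ that is
missing from the distance $d^{(1)}_{N,j}$ used to chain it. For $j=2$, this
factor is of order $m$.

\item[(ii)] \emph{Inequality \eqref{eq:MY} holds if $C$ may depend on $V$.}
There is nothing to prove for $t\le\log2$, and for larger $t$ we have
$vm/N\le(v/\log2)\rho$. It also holds with $C$ depending only on $A$ if
$t/\eps\ge V$. For $m=1$ we have $R(h)=0$, and \eqref{eq:MY} is just the bound
\eqref{eq:Z} below.

\item[(iii)] \emph{Theorem~\ref{thm:deviation} contains the valid cases of
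\eqref{eq:MY}.} Fix $N,m,V,t,\eps$ with $m\ge2$, $t\ge1$ and $Vm\le N$. Suppose
that for these values \eqref{eq:MY} holds, with a constant $C$, for all laws
$P$ and all classes of non-degenerate kernels with $A=e$. If $V<1000$, then
$Vm/N\le1000\rho$. Otherwise Proposition~\ref{prop:lower} forces
$Vm/N\le44C\rho$. In both cases, Theorem~\ref{thm:deviation} gives
\eqref{eq:MY} back for these values, with a constant that depends only on $C$
and $A$.

\item[(iv)] In the application to half-space depth in \citep{my}, inequality
\eqref{eq:MY} is used with $V=d$, $dm/N\to0$ and a leading term of order
$\sqrt{dm/N}$. The term $dm/N$ is negligible there, so
Theorem~\ref{thm:deviation} can take the place of \eqref{eq:MY} in that step.
\end{enumerate}

\section{Concluding remarks}

The remainder in \eqref{eq:hajek} is of order $(V+t)m/N$ uniformly over a
bounded Euclidean class, and the proof of this does not require Hoeffding's
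decomposition. If its individual terms are of interest, the same argument
bounds them after a change of multiplier; see Remark~\ref{rem:terms}.
Polynomial growth of the covering numbers is what allows us to work with a
single moment. We have not treated classes of larger entropy, and we have not
tried to optimize the numerical constants.

\appendix

\section{Background material}
\label{app:background}

\begin{lemma}[{\citealp{bonami}; see \citealp[Chapter 9]{odonnell}}]
\label{lem:bonami}
For every $p\ge2$ and every $F:\{-1,1\}^N\to\mathbb R$,
\[
\|F\|_{p,s}^2\le\sum_{I\subseteq[N]}(p-1)^{|I|}\wh F(I)^2 .
\]
\end{lemma}

\begin{lemma}[{\citealp{bousquet}}]
\label{lem:bousquet}
Let $\mathcal F$ be a countable class of measurable functions with
$\E f(X_1)=0$, $|f|\le b$ and $N\E f^2(X_1)\le w$ for all $f\in\mathcal F$. Put
$W=\sup_{f\in\mathcal F}\sum_{i=1}^Nf(X_i)$. Then, for every $t>0$,
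\[
\PP\Big(W>\E W+\sqrt{2t(w+2b\,\E W)}+\frac{tb}{3}\Big)\le e^{-t}.
\]
\end{lemma}

\section{Proofs}
\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:moment}}

Put $a=pm/N\le1/2$.

\medskip
\noindent\textbf{Step 1: passing to the cube.}
Let $X'=(X_1',\ldots,X_N')$ be an independent copy of $X=(X_1,\ldots,X_N)$. For
$s\in\{-1,1\}^N$, let $X^s_i=X_i$ if $s_i=1$ and $X^s_i=X_i'$ if $s_i=-1$. For
any bounded symmetric kernel $h$, define
\begin{gather*}
F_h(s)=\E_J\,h(X^s_j,\ j\in J),\\
Y_h(s)=F_h(-s)-F_h(s)-\sum_{i=1}^N\big(F_h(s^{(i)})-F_h(s)\big).
\end{gather*}
Both are linear in $h$. Let $s_0=(-1,\ldots,-1)$, so that $X^{s_0}=X'$ and
$F_h(-s_0)=U_{N,m}(h)$. A given index belongs to a fraction $m/N$ of the sets
$J$. Hence
\[
\E[F_h(s_0)\mid X]=\E h,\qquad
\E[F_h(s_0^{(i)})\mid X]=\E h+\frac mNh^{(1)}(X_i),
\]
and therefore
\[
R(h)=\E[Y_h(s_0)\mid X].
\]
For every $s$, the variable $Y_h(s)$ is one and the same function of the pair
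$(X^{-s},X^s)$, and this pair has the law of $(X,X')$. So the law of the
process $(Y_h(s))_{h\in\cH}$ does not depend on $s$, and Jensen's inequality
gives
\begin{equation}
\label{eq:symm}
\E\sup_{h\in\cH}|R(h)|^p\le\E\sup_{h\in\cH}|Y_h(s_0)|^p
=\E\,\E_s\sup_{h\in\cH}|Y_h(s)|^p .
\end{equation}
From now on $X$ and $X'$ are fixed. Let $Q$ be the law of $(X^s_j,\ j\in J)$
when $s$ and $J$ are uniform and independent. It is a finitely supported
probability measure on $S^m$.

\medskip
\noindent\textbf{Step 2: a single kernel.}
We claim that, for every bounded symmetric $h$,
\begin{equation}
\label{eq:single}
\|Y_h\|_{p,s}\le4a\,\|h\|_{L_2(Q)} .
\end{equation}
Replacing $s$ by $-s$ multiplies $\chi_I$ by $(-1)^{|I|}$. Replacing $s$ by
$s^{(i)}$ changes the sign of $\chi_I$ exactly when $i\in I$. Thus
\[
\wh Y_h(I)=\lambda_{|I|}\wh F_h(I),\qquad
\lambda_k=(-1)^k-1+2k=4\lfloor k/2\rfloor .
\]
Since $ja^j\le a$ for all integers $j\ge0$, we have $\lambda_ka^{k/2}\le4a$ for
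all $k\ge0$.

Next, $F_h=\E_Jf_J$, where $f_J(s)=h(X^s_j,\ j\in J)$ depends only on the signs
indexed by $J$. So $\wh f_J(I)=0$ unless $I\subseteq J$. The fraction of the
sets $J$ that contain $I$ is $\binom m{|I|}/\binom N{|I|}\le(m/N)^{|I|}$, and
the Cauchy--Schwarz inequality gives
\[
\wh F_h(I)^2=\Big(\E_J\,\mathbf 1\{I\subseteq J\}\wh f_J(I)\Big)^2
\le\Big(\frac mN\Big)^{|I|}\E_J\,\wh f_J(I)^2 .
\]
By Lemma~\ref{lem:bonami} and Parseval's identity,
\[
\|Y_h\|_{p,s}^2
\le\sum_I\lambda_{|I|}^2\,a^{|I|}\,\E_J\,\wh f_J(I)^2
\le(4a)^2\,\E_J\E_s f_J^2
=(4a)^2\|h\|_{L_2(Q)}^2 ,
\]
which is \eqref{eq:single}.

\medskip
\noindent\textbf{Step 3: chaining.}
Let $\mathcal G_0=\{0\}$. For $l\ge1$, let $\mathcal G_l\subseteq\cH$ be a
$4^{-l}$-net of $\cH$ in $L_2(Q)$ with
\[
|\mathcal G_l|\le(4^lA)^V\le2^{vl}\le2^{pl}.
\]
Every $h\in\mathcal G_l$ is within distance $4^{1-l}$ of some
$\pi_l h\in\mathcal G_{l-1}$; for $l=1$ this holds because $|h|\le1$. Put
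$M_l=\max_{h\in\mathcal G_l}|Y_h|$. Then $M_0=0$ and
$M_l\le M_{l-1}+\max_{h\in\mathcal G_l}|Y_{h-\pi_lh}|$. Bounding the $p$-th
power of the maximum by the sum of the $p$-th powers and using
\eqref{eq:single}, we get
\[
\|M_l\|_{p,s}-\|M_{l-1}\|_{p,s}
\le|\mathcal G_l|^{1/p}\cdot4a\cdot4^{1-l}\le16a\,2^{-l}.
\]
Hence $\|M_l\|_{p,s}\le16a$ for all $l$.

The cube has $2^N$ points, so $|Y_g(s)|\le2^{N/p}\|Y_g\|_{p,s}$ for all $g$ and
$s$. By \eqref{eq:single}, it follows that
$\sup_{h\in\cH}|Y_h|\le M_l+2^{N/p}\cdot4a\cdot4^{-l}$. Letting $l\to\infty$
gives $\|\sup_{h\in\cH}|Y_h|\|_{p,s}\le16a$. This holds for all $X$ and $X'$,
and \eqref{eq:symm} completes the proof. \qed

\begin{remark}
\label{rem:terms}
For $1\le j\le m$, the $j$-th term of Hoeffding's decomposition is
\[
R_j(h)=\frac{\binom mj}{\binom Nj}\sum_{I\in\mathcal I^N_j}
\Big(\prod_{i\in I}(\delta_{X_i}-P)\times P^{m-j}\Big)h .
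\]
Let $D_iF(s)=F(s^{(i)})-F(s)$, and replace $Y_h$ by
$\sum_{|I|=j}\big(\prod_{i\in I}D_i\big)F_h$. Step~1 then applies with $R_j(h)$
in place of $R(h)$. The multiplier becomes $\lambda_k=(-2)^j\binom kj$. It
vanishes for $k<j$, and $|\lambda_k|a^{k/2}\le2^j(4a)^{k/2}\le(16a)^{j/2}$ for
$k\ge j$ and $a\le1/4$. Steps 2 and 3 give
\[
\Big\|\sup_{h\in\cH}|R_j(h)|\Big\|_p\le4\Big(\frac{16\,pm}{N}\Big)^{j/2},
\qquad v\le p\le\frac N{4m}.
\]
\end{remark}

\subsection{Proof of Theorem \ref{thm:deviation}}

Apply Lemma~\ref{lem:bousquet} to the functions $\pm\frac mNh^{(1)}$, with
$b=2m/N$ and $w=m^2\sigma^2/N$. Since $2\sqrt{tb\,\E Z}\le\eps\E Z+tb/\eps$, we
obtain
\begin{equation}
\label{eq:Z}
Z\le(1+\eps)\E Z+\sqrt{2tm\sigma^2}\sqrt{\frac mN}
+\Big(\frac1\eps+\frac13\Big)\frac{2tm}N
\end{equation}
with probability at least $1-e^{-t}$.

Put $p=v\vee t$. If $p>N/(2m)$, the theorem is trivial, because its left-hand
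side is at most $2$. Otherwise, Theorem~\ref{thm:moment} and Markov's
inequality show that
\[
\sup_{h\in\cH}|R(h)|\le\frac{16e\,pm}N\le\frac{44\,pm}N
\]
with probability at least $1-e^{-p}\ge1-e^{-t}$. Adding this bound to
\eqref{eq:Z}, and using \eqref{eq:hajek} and $2t/3\le p$, proves the
theorem. \qed

\subsection{Proof of Proposition \ref{prop:lower}}

This proof is not used for Theorems \ref{thm:moment} and \ref{thm:deviation}.

We begin with one kernel, $h(x_1,\ldots,x_m)=\mathbf 1\{x_1+\cdots+x_m=1\}$ on
$\{0,1\}^m$, and write $U=U_{N,m}(h)$. Under the law $\PP_q$ of an i.i.d.\
Bernoulli$(q)$ sample,
\[
\theta(q):=\E_qh=mq(1-q)^{m-1},\qquad
h^{(1)}(x)=(1-q)^{m-2}(1-mq)(x-q).
\]
In particular, $h^{(1)}=0$ when $q=q_0:=1/m$. Define $r\in(0,1/2]$ by
$r^2=Vm/(4N)$, and let $q_1=(1-r)/m$. Since $(1-q)^{m-2}\ge1/e$ for
$0\le q\le q_0$,
\[
\theta(q_0)-\theta(q_1)=\int_{q_1}^{q_0}m(1-q)^{m-2}(1-mq)\,dq\ge\frac{r^2}{2e}.
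\]
The variance formula of \citet{hoeffding} reads
$\var(U)=\sum_{j=1}^m\zeta_j\binom mj/\binom Nj$, where $\zeta_j\ge0$,
$\sum_j\zeta_j=\var(h)$ and $\zeta_1=m\var(h^{(1)})$. Under $\PP_{q_1}$ we have
$\zeta_1\le r^2$, so
\[
\var_{q_1}(U)\le\frac{r^2m}N+\frac{m^2}{N^2}=r^4\Big(\frac4V+\frac{16}{V^2}\Big).
\]
Let $B=\{U\le\theta(q_0)-r^2/(4e)\}$. By Chebyshev's inequality,
\[
\PP_{q_1}(B)\ge1-16e^2\Big(\frac4V+\frac{16}{V^2}\Big)\ge\frac12 .
\]
The likelihood ratio $d\PP_{q_1}/d\PP_{q_0}$ has second moment
$(1+r^2/(m-1))^N\le e^{V/2}$ under $\PP_{q_0}$. The Cauchy--Schwarz inequality
therefore gives $\PP_{q_0}(B)\ge e^{-V/2}/4$.

Now let $M=\lfloor e^V\rfloor$ and $S=\{0,1\}^M$, and let $P$ have independent
Bernoulli$(q_0)$ coordinates. Let $\cH=\{h_1,\ldots,h_M\}$, where $h_k$ applies
$h$ to the $k$-th coordinates of its arguments. Then \eqref{eq:euclid} holds
with $A=e$, and $\E Z=\sigma=0$. The variables $U_{N,m}(h_k)$ are independent
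copies of $U$. Hence
\[
\max_{k\le M}|U_{N,m}(h_k)-\E h_k|\ge\frac{r^2}{4e}=\frac{Vm}{16eN}>\frac{Vm}{44N}
\]
except on an event of probability at most $\exp(-Me^{-V/2}/4)<0.01$. This
proves \eqref{eq:lower}.

Finally, replace $q_0$ in the definition of $P$ by a nearby value $q\ne q_0$.
All kernels become non-degenerate. Since $S$ is finite, $\E h_k$, $\E Z$,
$\sigma$ and the probability of each sample depend continuously on $q$. So the
strict inequalities in \eqref{eq:lower} persist for $q$ close to $q_0$, while
$\E Z$ and $\sigma$ tend to zero as $q\to q_0$. \qed

\begin{thebibliography}{99}

\bibitem[Arcones(1995)]{arcones}
Arcones, M.~A. (1995).
A Bernstein-type inequality for U-statistics and U-processes.
\emph{Statist. Probab. Lett.}, 22:239--247.

\bibitem[Bonami(1970)]{bonami}
Bonami, A. (1970).
\'Etude des coefficients de Fourier des fonctions de $L^p(G)$.
\emph{Ann. Inst. Fourier}, 20:335--402.

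\bibitem[Bourgain(1980)]{bourgain}
Bourgain, J. (1980).
Walsh subspaces of $L^p$-product spaces.
In \emph{S\'eminaire d'Analyse Fonctionnelle 1979--1980}. \'Ecole Polytechnique.

\bibitem[Bousquet(2002)]{bousquet}
Bousquet, O. (2002).
A Bennett concentration inequality and its application to suprema of empirical
processes.
\emph{C. R. Math. Acad. Sci. Paris}, 334:495--500.

\bibitem[Heilig and Nolan(2001)]{heilig}
Heilig, C. and Nolan, D. (2001).
Limit theorems for the infinite-degree U-process.
\emph{Statist. Sinica}, 11:289--302.

\bibitem[Hoeffding(1948)]{hoeffding}
Hoeffding, W. (1948).
A class of statistics with asymptotically normal distribution.
\emph{Ann. Math. Statist.}, 19:293--325.

\bibitem[Lachi\`eze-Rey and Peccati(2017)]{lrp}
Lachi\`eze-Rey, R. and Peccati, G. (2017).
New Berry--Esseen bounds for functionals of binomial point processes.
\emph{Ann. Appl. Probab.}, 27:1992--2031. arXiv:1505.04640.

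\bibitem[Maurer(2019)]{maurer}
Maurer, A. (2019).
A Bernstein-type inequality for functions of bounded interaction.
\emph{Bernoulli}, 25:1451--1471.

\bibitem[Minsker(2023)]{minsker}
Minsker, S. (2023).
U-statistics of growing order and sub-Gaussian mean estimators with sharp
constants. arXiv:2202.11842.

\bibitem[Minsker and Yao(2026)]{my}
Minsker, S. and Yao, S. (2026).
Deviation inequalities for U-processes of growing order, with applications to
half-space depth. arXiv:2608.12056.

\bibitem[O'Donnell(2014)]{odonnell}
O'Donnell, R. (2014).
\emph{Analysis of Boolean Functions}. Cambridge University Press.

\bibitem[Pisier(1983)]{pisier}
Pisier, G. (1983).
Some applications of the metric entropy condition to harmonic analysis.
In \emph{Banach Spaces, Harmonic Analysis, and Probability Theory}, Lecture
Notes in Math. 995, pages 123--154. Springer.

\bibitem[Ritzwoller and Syrgkanis(2024)]{rs}
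Ritzwoller, D.~M. and Syrgkanis, V. (2024).
Order-explicit linearization of high-dimensional U-statistics.
arXiv:2405.07860, revised version.

\bibitem[Sherman(1994)]{sherman}
Sherman, R.~P. (1994).
Maximal inequalities for degenerate U-processes with applications to
optimization estimators.
\emph{Ann. Statist.}, 22:439--459.

\bibitem[Song et~al.(2019)]{song}
Song, Y., Chen, X., and Kato, K. (2019).
Approximating high-dimensional infinite-order U-statistics: statistical and
computational guarantees.
\emph{Electron. J. Stat.}, 13:4794--4848.

\bibitem[van~der Vaart and Wellner(1996)]{vdvw}
van~der Vaart, A.~W. and Wellner, J.~A. (1996).
\emph{Weak Convergence and Empirical Processes}. Springer.

\end{thebibliography}

\end{document}
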